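\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\good}{\operatorname{good}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Counting Triangulations via Onion Layers:\\ Matrix Products and Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in the plane, no three on a line, that form $k$ onion layers. Alvarez, Bringmann, Curticapean and Ray count their triangulations in time roughly $(n/k)^{3k}$, and they ask whether the problem is fixed-parameter tractable in $k$. We lower the running time to $O(n^7(1+n/k)^{(\omega+\varepsilon)k})$, where $\omega\le 9/4$ is the exponent of matrix multiplication.

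We also answer their question: counting \emph{all} triangulations of a point set is $\#W[1]$-hard in the parameter $k$. Hardness in this parameter was known only when the input may forbid edges. Our reduction preserves the exponent. An $O(n^\beta)$ algorithm for $k+5$ layers counts the cliques of size $3kt$ in an $N$-vertex graph in time $N^{\beta(t+2)+o(1)}$, for every $t$. Thus the coefficient $\omega$ cannot be lowered without also improving the Ne\v{s}et\v{r}il--Poljak exponent for cliques.
\end{abstract}

\section{Introduction}

Throughout, $P$ is a set of $n\ge3$ points in the plane in general position, that is, with no three on a line. A triangulation of $P$ is a maximal set of non-crossing segments with endpoints in $P$. The number $\tr(P)$ of triangulations is exponential in $n$, so one would like to compute it without listing them. In terms of $n$ alone, Alvarez, Bringmann, Curticapean and Ray~\cite{ABCR} achieved time $O^*(3.1414^n)$, Alvarez and Seidel~\cite{AS} achieved $O(n^22^n)$, and Marx and Miltzow~\cite{MM} achieved $n^{(11+o(1))\sqrt n}$.

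Much better bounds hold when the number $k$ of onion layers is small. Anagnostou and Corneil~\cite{AC} found a minimum weight triangulation in time $O(n^{3k+1})$. The main theorem of~\cite{ABCR} makes their separators canonical and computes $\tr(P)$, up to a polynomial factor, in time
\begin{equation}\label{eq:old}
\Bigl(\frac{x^3+3x^2+2x+2}{2}\Bigr)^{k},\qquad x=n/k .
\end{equation}
Marx and Miltzow extended the bound $n^{O(k)}$ to triangulations of outerplanar index $k$, but to our knowledge the exponent $3k$ has not been improved.

On the side of hardness, it is shown in~\cite{ABCR} that the problem is $W[2]$-hard in $k$ if the input also lists the edges that may be used. Eppstein~\cite{Epp} proved $\#P$-completeness for polygons with holes. Both reductions depend on excluding edges. Whether $\tr(P)$ itself can be computed in time $f(k)\,n^{O(1)}$ is posed as an open problem in~\cite{ABCR}.

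\section{Our contribution}

We improve the exponent in~\eqref{eq:old}, and we show what any further improvement would entail.

\begin{definition}[Onion layers]
Repeatedly delete from $P$ the vertices of its convex hull. The points deleted in round $i$ form the $i$-th \emph{onion layer}. We write $n_i$ for its size and $k$ for the number of rounds.
\end{definition}

Let $\omega$ be the exponent of matrix multiplication over $\mathbb Q$. Recent preprints prove $\omega\le9/4$, see~\cite{OAI,Pass}. Our proofs do not depend on this value. Running times for point sets suppress a factor polynomial in the bit length of the coordinates.

\subsection{The result on counting triangulations}

\begin{theorem}\label{thm:alg}
For every fixed $\varepsilon>0$, the number $\tr(P)$ can be computed deterministically in time $O(n^7D^{\omega+\varepsilon})$, where
\[
D=\prod_{i<k}(n_i+1)\le\min\bigl\{n^{k-1},\,(1+n/k)^k\bigr\}.
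\]
\end{theorem}

For fixed $k$ the exponent drops from $3k+O(1)$ to $\omega k+O(1)\le\frac94k+O(1)$. The bound is also below that of~\cite{MM} whenever $k\le9\sqrt n$. We keep the separating paths of~\cite{ABCR}. Speeding up a dynamic program by matrix products is an idea of Valiant~\cite{Val}, used on branch decompositions by Dorn~\cite{Dorn}.

\subsection{A hardness result}

\begin{theorem}\label{thm:red}
There are a computable function $F=F(k,t)$ and a deterministic algorithm with the following property. Given a graph with $N\ge2$ vertices and positive integers $k,t,\kappa$ with $\kappa\le3kt$, it computes the number of $\kappa$-cliques in time $F\cdot N^{t+2}(\log N)^F$, using an oracle for $\tr$. Every point set given to the oracle is in general position, has at most $k+5$ onion layers, and has rational coordinates of at most $F\log N$ bits.
\end{theorem}

\begin{corollary}\label{cor}
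Consider the problem of computing $\tr(P)$, with parameter $k$.
\begin{enumerate}
\item It is $\#W[1]$-hard under parameterized Turing reductions. Moreover, an algorithm with running time $f(k)\,n^{o(k)}$ would count $\kappa$-cliques in time $f'(\kappa)N^{o(\kappa)}$.
\item An algorithm with running time $f(k)\,n^{ck+O(1)}$ would count $\kappa$-cliques in time $f'(\kappa)N^{c\kappa/3+O(\sqrt\kappa)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part take $t=1$ and $k=\lceil\kappa/3\rceil$. We have $(\log N)^F\le F'N$ with $F'$ depending only on $F$, and counting $\kappa$-cliques is $\#W[1]$-complete~\cite{FG}. For the second part take $k=t=\lceil\sqrt{\kappa/3}\,\rceil$.
\end{proof}

For $c=\omega$, the second part gives the exponent $\omega\kappa/3$ of Ne\v{s}et\v{r}il and Poljak~\cite{NP}. In this sense the two theorems match. We state this as a reduction and do not claim that $\omega$ is the true constant. Refutations of several fine-grained hypotheses were announced in 2026, among them the Exponential Time Hypothesis (see~\cite{After}) and a $k$-Clique hypothesis (see the references of~\cite{JMN}). Theorem~\ref{thm:red} and Corollary~\ref{cor} assume none of them.

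In \S\ref{sec:frame} we give the criterion on which both proofs rest. Theorems~\ref{thm:alg} and~\ref{thm:red} are proved in \S\ref{sec:alg} and \S\ref{sec:hard}, and \S\ref{sec:concl} lists what remains open.

\section{A general framework for recognizing triangulations}\label{sec:frame}

We form integer combinations of directed edges, with the rule $yx=-xy$. The \emph{boundary} of a counterclockwise triangle $xyz$ is $xy+yz+zx$. The \emph{hull cycle} is the sum of the counterclockwise edges of the convex hull. A polygon with vertices in $P$ is \emph{empty} if it contains no other point of $P$. We use the following standard fact.

\begin{lemma}\label{lem:chain}
If the boundaries of a list of empty counterclockwise triangles add up to the hull cycle, then the triangles are distinct and form a triangulation of $P$.
\end{lemma}

\begin{proof}
Take a point that lies on no line spanned by $P$. The number of listed triangles containing it is the winding number of the hull cycle around it, which is $1$ inside the hull and $0$ outside. So the triangles tile the hull. They are empty, so every point of $P$ is a vertex. By general position they meet edge to edge.
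\end{proof}

Hence an algorithm that gets the boundary right never has to test whether its separators cross. This is what turns the recursion of~\cite{ABCR} into a matrix product.

\section{Counting triangulations using matrix products}\label{sec:alg}

Number the points so that earlier layers get smaller numbers. A \emph{descending path} is a sequence $\rho=(v_0,\dots,v_l)$, $l\ge0$, whose layer indices strictly decrease and whose last point is on the first layer. Its \emph{head} is $v_0$, and for $l\ge1$ its \emph{tail} is $(v_1,\dots,v_l)$. At most $D$ descending paths have a given head. We say that $\rho$ \emph{tolerates} a point $y$ if $l=0$ or $v_1\le y$.

Let $v$ be an interior point and $T$ a triangulation. Some line through $v$ has all other points of the same or later layers strictly on one side, and $v$ has a neighbor on the other side. So the smallest neighbor $\sn(v)$ of $v$ lies on an earlier layer. Iterating $\sn$ until the hull is reached gives a descending path, the \emph{sn-path} of $v$ introduced in~\cite{ABCR}.

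\subsection{The algorithm}

Fix a counterclockwise hull edge $ab$. Define a graph $\Gamma$ on all descending paths. It joins every path to its tail, and it joins the one-point paths $(x)$ and $(y)$ for every hull edge $xy$ other than $ab$. This graph is a tree.

\begin{definition}[Derivation]
Let $\rho,\sigma$ be descending paths with heads $x,y$. If they are adjacent in $\Gamma$, the pair $(\rho,\sigma)$ has one derivation of size $0$, called a \emph{leaf}; otherwise it has none of size $0$. A derivation of $(\rho,\sigma)$ of size $s\ge1$ consists of
\begin{itemize}
\item a descending path $\pi$ with head $z$, such that $xyz$ is an empty counterclockwise triangle and each of $\rho,\sigma,\pi$ tolerates the heads of the other two, and
\item derivations of $(\rho,\pi)$ and of $(\pi,\sigma)$ whose sizes add up to $s-1$.
\end{itemize}
We call $\rho,\sigma,\pi$ the \emph{labels} of the corners of $xyz$.
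\end{definition}

\begin{lemma}\label{lem:deriv}
The derivations of $((a),(b))$ are in bijection with the triangulations of $P$. All of them have size $2n-n_1-2$.
\end{lemma}

\begin{proof}
The leaves of a derivation of $(\rho,\sigma)$, read in order, form a walk from $\rho$ to $\sigma$ in $\Gamma$ that visits every label. Let $x_0,\dots,x_{s+1}$ be the heads along this walk. By induction on $s$, the boundaries of the triangles add up to $x_0x_{s+1}-\sum_ix_ix_{i+1}$.

Now take a derivation of $((a),(b))$. Since $\Gamma$ is a tree, the steps of the walk cancel in opposite pairs, except for the clockwise hull path from $a$ to $b$. The boundaries therefore add up to the hull cycle. By Lemma~\ref{lem:chain} the triangles form a triangulation $T$, and this gives the size.

We claim that two triangles sharing an interior edge give the same labels to its ends. This is clear if they are parent and child along that edge. Otherwise the edge is a leaf of the first triangle. The walk traverses the same edge of $\Gamma$ in the opposite direction too, and that leaf can only be a side of the second triangle. This proves the claim. Going around a point $v$, we see that it has a single label $\rho_v$.

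Let $v$ be interior, with $\rho_v=(v,v_1,\dots)$. To visit $\rho_v$, the walk must traverse the edge between $\rho_v$ and its tail in both directions. So the tail is $\rho_{v_1}$, and $vv_1$ is an edge of $T$ that is a leaf on both sides. As $\rho_v$ tolerates all neighbors of $v$, we get $v_1=\sn(v)$. Thus the labels are the sn-paths of $T$.

Let $Y$ be the spanning tree of $T$ formed by the edges $v\sn(v)$ and the hull edges other than $ab$. We have shown that the leaves are exactly the triangle sides that lie on $Y$. Hence $T$ determines the derivation.

Conversely, let $T$ be any triangulation. The edges outside $Y$ form a spanning tree of the dual graph, in which the outer face is incident only with $ab$. Root this tree at the outer face and label every corner with its sn-path. The result is a derivation whose triangles are those of $T$.
\end{proof}

Let $\mathbf M^s_{xy}$ be the matrix whose rows and columns are indexed by the descending paths with heads $x$ and $y$, and whose entries count derivations of size $s$. Let $\mathbf I_x^{yz}$ be the diagonal $0/1$ matrix that selects the paths with head $x$ tolerating $y$ and $z$. The matrices $\mathbf M^0_{xy}$ are read off from $\Gamma$, and for $s\ge1$
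\begin{equation}\label{eq:rec}
\mathbf M^s_{xy}=\sum_z\ \sum_{s'+s''=s-1}\mathbf I_x^{yz}\,\mathbf M^{s'}_{xz}\,\mathbf I_z^{xy}\,\mathbf M^{s''}_{zy}\,\mathbf I_y^{xz},
\end{equation}
where $xyz$ ranges over the empty counterclockwise triangles on $xy$. The algorithm evaluates~\eqref{eq:rec} for increasing $s$ and returns the only entry of $\mathbf M^{2n-n_1-2}_{ab}$.

\subsection{Cost of the matrix products}

There are $O(n^5)$ products of matrices of dimension at most $D$. A derivation of size $s$ is a binary tree with a descending path at each of its $s$ inner nodes. So every entry is at most $(4nD)^{2n}$ and has $O(n\log(nD))$ bits. A fixed bilinear algorithm over $\mathbb Q$, applied recursively with its denominators cleared, computes a product with $O(D^{\omega+\varepsilon/2})$ operations on integers of this order of length. With fast integer arithmetic the total is $O(n^7D^{\omega+\varepsilon})$. The bound $D\le(1+n/k)^k$ is the inequality of arithmetic and geometric means. This proves Theorem~\ref{thm:alg}.

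Omitting from~\eqref{eq:rec} the triangles with a forbidden side solves the restricted problem of~\cite{ABCR} in the same time.

\section{The hardness result}\label{sec:hard}

In a point set no edge can be forbidden. We therefore count modulo a prime $p$ and make the unwanted triangulations cancel. The Chinese remainder theorem then recovers the exact number of cliques.

Three ingredients have precedents. Letting three groups of vertices communicate through nested brackets follows Abboud, Backurs and Vassilevska Williams~\cite{ABV}. Counting triangulations along flat chains is in the spirit of~\cite{HN,RW}. Comparing counts as a point crosses a chord appears in~\cite{RRSS}.

\subsection{Preliminaries}

\paragraph{Stack programs.} We pass through the following intermediate problem.

\begin{definition}[Stack program]
A \emph{stack program} with $K$ registers, length $\tau$ and range $m\ge1$ consists of sets of integers $S^i_r\subseteq[-m,m]$ for $0\le i\le\tau$ and $1\le r\le K$, with $S^0_r=S^\tau_r=\{0\}$, and of a type for each step $i=1,\dots,\tau$. The types are \emph{idle}, \emph{move$(r)$} with $r<K$, \emph{push} and \emph{pop}. Pushes and pops are matched like brackets.

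A \emph{run} is a choice of values $x^i_r\in S^i_r$ such that the change from $x^{i-1}$ to $x^i$ obeys step $i$:
\begin{itemize}
\item an idle step changes nothing;
\item move$(r)$ changes only registers $r$ and $r+1$, and keeps their sum;
\item a push or pop changes only register $K$, and the changes at a matched pair add up to $0$.
\end{itemize}
\end{definition}

By inserting idle steps, we assume that the first and last steps are idle and that no two stack steps are consecutive.

\begin{lemma}\label{lem:prog}
Let $G$ be a graph on $\{0,\dots,N-1\}$ and let $\kappa\le3kt$. There is a stack program with $K=k+3$ and $m=kN^{t+2}$ whose number of runs is $\kappa!$ times the number of $\kappa$-cliques of $G$. Its sequence of step types depends only on $k,t,\kappa$, and each of its sets can be listed in time $m(\log m)^{O(1)}$.
\end{lemma}

\begin{proof}
We keep a list of at most $K$ integers in the registers, in order. The sets $S^i_r$ act as tests, and unused registers are tested to be $0$. A move followed by a zero test shifts an entry to an unused neighboring register. So we can insert or delete a $0$, test an entry, merge two adjacent entries into their sum, split an entry into two summands, and transfer the last entry to the stack or back. Only a split involves a choice.

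The program has three phases. A phase starts by splitting $0$ into $(-\sum_jw_j,\,w_1,\dots,w_k)$ with $0\le w_j<N^t$. It ends by merging these entries back into $0$. In base $N$, the words $w_j$ of the three phases have $3kt$ digits. We use $\kappa$ of them as vertices and test the others to be $0$.

For each pair of used digit positions we guess a \emph{witness} $y=N^t(u+Nv)$, where $uv$ is an edge of $G$. This is done in the phase of the earlier position, by appending $0$ and splitting it into $(-y,y)$. The witness can pass a word, in either direction, through
\[
(w_j,y)\ \longleftrightarrow\ (w_j+y)\ \longleftrightarrow\ (y,w_j).
\]
These splits are unique under the tests $N^t\mid y$ and $0\le w_j<N^t$. While the two are merged, a test can require that $u$ or $v$ equal a given digit of $w_j$. In this way we compare $u$ with the earlier position and bring $y$ back to the end of the list. If the later position belongs to another phase, we push $y$ and $-y$ and pop them in that phase. We then compare $v$ with the later position and merge $(-y,y)$ into $0$.

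Phase 1 pushes first the witnesses meant for phase 3 and then those meant for phase 2. Phase 2 pops the latter before pushing its own. Phase 3 pops all that remain. The list never has more than $k+3$ entries. A choice of digits extends to exactly one run if its $\kappa$ vertices are pairwise adjacent, and to none otherwise.
\end{proof}

\paragraph{Catalan numbers.} A convex $(j+2)$-gon has $C_j$ triangulations, with $C_0=1$. For $C(z)=\sum_jC_jz^j$ and $b\ge1$ we have the ballot formula
\[
[z^j]\,C(z)^b=\binom{2j+b-1}{j}-\binom{2j+b-1}{j-1}.
\]
From now on all congruences are modulo an odd prime $p$.

\begin{lemma}\label{lem:cat}
Let $q>1$ be a power of $p$.
\begin{enumerate}
\item[(a)] $C_j\equiv0$ for $q/2<j<q-1$, and $C_{q-1}\equiv-1$.
\item[(b)] If $q$ divides $b$, then $[z^j]\,C(z)^b\equiv0$ for $0<j<q$.
\item[(c)] Let $1\le a,b<q$ and $a+b\ge3$. Then $\binom{q+a-2}{q-1}\,[z^{q-1}]\,C(z)^b$ is congruent to $2$ if $(a,b)=(1,2)$, and to $0$ otherwise.
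\end{enumerate}
\end{lemma}

\begin{proof}
From $(1+z)^q\equiv1+z^q$ we get $\binom{iq+x}{y}\equiv\binom xy$ for $i\ge0$ and $0\le x,y<q$. For $q/2<j<q$ this gives $C_j\equiv\binom{2j-q}{j}-\binom{2j-q}{j-1}$, and (a) follows. Part (b) follows from $C(z)^q\equiv C(z^q)$. In (c), the first factor is $1$ for $a=1$ and is congruent to $0$ for $a\ge2$. The second factor is $\binom{2q+b-3}{q-1}-\binom{2q+b-3}{q-2}$. It is congruent to $1-(q-1)\equiv2$ for $b=2$, and to $0$ for $b\ge3$.
\end{proof}

\paragraph{Caps.} A \emph{cap} is a non-empty finite set of points on the graph of a strictly concave function. Its \emph{edges} join consecutive points. Let $X$ be a set of \emph{sites} in general position. For each site $v$, fix a non-vertical line $\ell_v$ through $v$ and through no other site. A \emph{blow-up} of $X$ replaces every site $v$ by a nearby cap $A_v$ such that:
\begin{enumerate}
\item[(B1)] three points from distinct caps have the same orientation as their sites;
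\item[(B2)] if a site $w$ is above (below) $\ell_v$, then $A_w$ is strictly above (below) every line through two points of $A_v$.
\end{enumerate}
Both conditions hold when each $A_v$ is small enough and nearly parallel to $\ell_v$. If $|A_v|>1$, we also require that $v$ be interior or that all other sites be below $\ell_v$. If $|A_v|=1$, the line $\ell_v$ plays no role. A triangle is \emph{fat} if its corners lie in three distinct caps.

Let $\bar T$ be a triangulation of $X$. Order from left to right the edges that leave $v$ below $\ell_v$, and cut $A_v$ into consecutive subchains, one for each of these edges. Consecutive subchains share an endpoint, and a subchain may be a single point. Do the same, independently, for the edges that leave $v$ above $\ell_v$, if there are any. Such a choice at all sites is a \emph{cutting}. The two subchains given to an edge of $\bar T$, joined at their ends, bound a thin polygon, which may degenerate to a segment. We call it the \emph{sleeve} of that edge.

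\begin{lemma}\label{lem:blow}
The fat triangles of any triangulation of a blow-up contract to a triangulation $\bar T$ of $X$, each triangle of $\bar T$ arising once. The triangulations that contract to a given $\bar T$ correspond bijectively to the choices of a cutting and of a triangulation of every sleeve.

If the sleeve of $vw$ has $i$ edges of $A_v$ and $j$ edges of $A_w$, then its number of triangulations is
\[
\begin{array}{ll}
C_{i+j} & \text{if $w$ is below $\ell_v$ and $v$ is below $\ell_w$,}\\
{}[z^i]\,C(z)^{j+1} & \text{if $w$ is below $\ell_v$ and $v$ is above $\ell_w$,}\\
1 & \text{if $w$ is above $\ell_v$ and $j=0$.}
\end{array}
\]
\end{lemma}

\begin{proof}
By (B2), every point outside $A_v$ sees the points of $A_v$ in their order along the cap. Together with (B1) and (B2), this shows that no segment crosses a cap edge. So cap edges belong to every triangulation.

Contracting each cap to its site sends the hull cycle to the hull cycle, and the boundary of a non-fat triangle to $0$. By (B1) it sends an empty fat triangle to an empty triangle of the same orientation. Lemma~\ref{lem:chain} gives the first claim.

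Consider a fat triangle with a corner in $A_v$. If its other two sites are on opposite sides of $\ell_v$, it lies to the left or to the right of the cap. Its corner is then the corresponding end of the cap, since otherwise it would contain the next cap point. The corners of the fat triangles below $\ell_v$ occur along the cap weakly from left to right, since otherwise two of their sides would cross, by (B1) and (B2). The same holds above $\ell_v$. Thus the corners define a cutting, and the boundaries of its sleeves consist of edges of the triangulation.

Conversely, a cutting assigns corners to all triangles of $\bar T$. By (B1) and (B2), the resulting fat triangles and the non-degenerate sleeves are empty simple polygons. Their counterclockwise boundaries add up to the hull cycle. By Lemma~\ref{lem:chain}, triangulating the sleeves in any way gives a triangulation with that cutting.

In the first case of the table the sleeve is convex, by (B2). In the second case the chain in $A_w$ is reflex and sees the whole chain in $A_v$. Each of its $j$ edges forms a triangle with a point of $A_v$. These points are weakly ordered and otherwise arbitrary, and they leave $j+1$ convex polygons, each with a single vertex in $A_w$. The third case is a fan.
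\end{proof}

\paragraph{Probes.} A \emph{probe} for $P$ is a point $c$ inside the convex hull together with a non-vertical line $\ell$ through $c$. Let $(c_1,\ell_1),\dots,(c_h,\ell_h)$ be probes. Assume that $P\cup\{c_1,\dots,c_h\}$ is in general position and that $\ell_i$ meets this set only in $c_i$.

Given a triangulation $T$ of $P$, insert $c_1,\dots,c_h$ in this order, joining each $c_i$ to the corners of the triangle $\Delta_i(T)$ that contains it at that moment. Put
\begin{equation}\label{eq:chi}
\chi_i(T)=(\text{number of corners of $\Delta_i(T)$ below $\ell_i$})-1\ \in\{0,1\}.
\end{equation}

We \emph{realize} the probes as follows. Let $P_0=P$, and let $q_i$ be the least power of $p$ that exceeds $|P_{i-1}|$. In the set $P_{i-1}\cup\{c_i,\dots,c_h\}$, blow up $c_i$ alone along $\ell_i$ into a cap $B_i$ of $q_i$ points. Make it so small that it lies on the same side as $c_i$ of every later line $\ell_j$. Put $P_i=P_{i-1}\cup B_i$. Note that $|P_h|\le(p+1)^h|P|$.

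\begin{lemma}\label{lem:probe}
$\tr(P_h)\equiv2^h\sum_T\prod_{i=1}^h\chi_i(T)$, where $T$ ranges over the triangulations of $P$.
\end{lemma}

\begin{proof}
Let $G_i$ be the sum of $\prod_{j>i}\chi_j(T)$ over the triangulations $T$ of $P_i$, where only $c_{i+1},\dots,c_h$ are inserted. Then $G_h=\tr(P_h)$, and it suffices to show $G_i\equiv2G_{i-1}$.

By (B1), a later probe point always falls into a fat triangle, and inserting it commutes with contracting $B_i$. So the summand of $G_i$ depends only on the contraction $\bar T$, a triangulation of $P_{i-1}\cup\{c_i\}$. Suppose that $c_i$ has $a$ neighbors above $\ell_i$ and $b$ neighbors below it in $\bar T$. By Lemma~\ref{lem:blow}, exactly $\binom{q_i+a-2}{q_i-1}[z^{q_i-1}]C(z)^b$ triangulations contract to $\bar T$.

By Lemma~\ref{lem:cat}(c), only $(a,b)=(1,2)$ contributes, and it does so with weight $2$. These $\bar T$ are exactly the results of inserting $c_i$ into a triangulation of $P_{i-1}$ with $\chi_i=1$.
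\end{proof}

\subsection{Construction and intuition}

Fix a stack program. Each register will be a row of caps along a parabola, and its value will be encoded by the position of a triangle corner on the current cap. Probes will ensure that this position never moves backwards along the row. Lemma~\ref{lem:cat}(a) will force it to advance by at least a prescribed amount at moves and stack steps. The total advance is fixed, so all these inequalities become equations, and the equations are the rules of a run.

\paragraph{Sites.} For a small $\delta>0$, the position in \emph{column} $x$ and \emph{row} $r$ is $(x,-x^2-r\delta)$. We place
\begin{itemize}
\item a \emph{state site} $v_{i,r}$ in column $2i$ and row $r$, for $0\le i\le\tau$ and $1\le r\le K+1$;
\item a \emph{step site} $w_{i,r}$ in column $2i-1$ and row $r$, for $1\le i\le\tau$ and $1\le r\le K$.
\end{itemize}
Write $g_i=v_{i,K+1}$. Perturb the sites by much less than $\delta$, so that they are in general position and all sites of the first and last columns are hull vertices. The other hull vertices are the sites of row $1$.

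For a site $v$ in column $x$, let $\ell_v$ have slope $-2x$. The only sites above $\ell_v$ are those of the same column in earlier rows.

\paragraph{Rails.} The segments $v_{i-1,r}w_{i,r}$ and $w_{i,r}v_{i,r}$ are the left and right \emph{rails} of $w_{i,r}$. The \emph{foot} of a rail is the site directly below its state end. A rail and its foot span a \emph{rail triangle}, and the side from the step site to the foot is its \emph{diagonal}. If step $i$ is move$(r)$, the right rail of $w_{i,r+1}$ is \emph{loose}. All other rails are \emph{strict}.

Removing the rail triangles from the hull leaves two kinds of regions:
\begin{itemize}
\item for $r<K$, the quadrilaterals $w_{i,r}\,v_{i-1,r+1}\,w_{i,r+1}\,v_{i,r+1}$, which are reflex at $w_{i,r+1}$;
\item the convex \emph{central polygon} $g_0\,w_{1,K}\,g_1\cdots w_{\tau,K}\,g_\tau$.
\end{itemize}

\paragraph{Chords.} For a push at step $i$ matched with a pop at step $j$, we draw the \emph{chords} $g_{i-1}g_j$ and $g_ig_{j-1}$. All chords pass through the interior of the central polygon, and no two of them cross or share an endpoint. The face between the two chords of a pair is its \emph{link face}. Its only step sites are $w_{i,K}$ and $w_{j,K}$.

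\paragraph{Centers.} On each rail $e$ choose a \emph{center} $o_e$ near its midpoint. On each chord $f$ choose a center $o_f$ near its left end. Choosing them one at a time, we ensure that the only collinear triples of sites and centers consist of a center and the two ends of its segment. Every center is strictly below every line $\ell_v$.

\medskip
We call all this the \emph{layout}. It can be computed, with rational coordinates, from $K$ and the step types alone. Constants in $O(\cdot)$ below may depend on it.

\subsection{Defining the gadgets}

Let $p>4\tau+2$ be a prime. Let $Q$ be the least power of $p$ that exceeds $8m+6$, and put $M=\tau Q$ and $q=pQ$. Then $q-1-M>q/2$. Define \emph{prescribed advances} $\alpha^i_r$ by
\[
\begin{array}{ll}
\alpha^i_r=Q-1-2m,\quad\alpha^i_{r+1}=2m & \text{if step $i$ is move$(r)$,}\\
\alpha^i_K=Q-7-2m & \text{if step $i$ is a push,}\\
\alpha^i_K=2m & \text{if step $i$ is a pop,}
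\end{array}
\]
and let all others be $0$. Put $b^i_r=\sum_{j\le i}\alpha^j_r$. Each advance listed above lies in $[2m,Q)$. So for every run, the sequence $(b^i_r+x^i_r)_i$ is non-decreasing and goes from $0$ to $b^\tau_r\le M$.

\paragraph{Register caps.} The sites $g_i$ remain single points. Every other site $v$ gets an interval $I(v)$ of integer \emph{indices}:
\begin{gather*}
I(v_{0,r})=\{0\},\qquad I(v_{\tau,r})=\{b^\tau_r\},\qquad I(v_{i,r})=[0,M]\quad(0<i<\tau),\\
I(w_{i,r})=\bigl[\max I(v_{i-1,r})-(q-1),\ \min I(v_{i,r})+(q-1)\bigr].
\end{gather*}
An index $x$ of $v_{i,r}$ is \emph{allowed} if $x-b^i_r\in S^i_r$. All indices of step sites are allowed. The \emph{offset} of $x$ is $\lambda=x$ if $x$ is allowed, and $\lambda=x+\frac12$ otherwise. The point of $A_v$ with index $x$ is
\[
v+\eta\lambda\,\xi_v-(0,\eta^2\lambda^2).
\]
Here $\xi_v$ is a vector pointing to the right along $\ell_v$, and $\eta=\eta_0/q^2$ for a small $\eta_0>0$ that depends only on the layout.

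The lengths of the $\xi_v$ are fixed from left to right in each row. Let a rail $e$ have left end $v$, right end $v'$ and center $(1-\theta)v+\theta v'$. Let $\varphi$ denote signed vertical height above the line $vv'$. Then $\varphi(v+\xi_v)>0>\varphi(v'+\xi_{v'})$, and we scale $\xi_{v'}$ so that
\[
(1-\theta)\,\varphi(v+\xi_v)=-\theta\,\varphi(v'+\xi_{v'})=:\gamma_e>0 .
\]
The segment from offset $\lambda$ in $A_v$ to offset $\lambda'$ in $A_{v'}$ then passes over $o_e$ at signed height
\begin{equation}\label{eq:height}
\eta\gamma_e(\lambda-\lambda')+O(\eta^2q^2).
\end{equation}
For small $\eta_0$ the error is less than $\eta\gamma_e/8$.

Let $x$ and $x'$ be the indices of the left and right ends of this segment. On a strict rail we call the segment \emph{admissible} if $\lambda=\lambda'$, that is, if $x=x'$ and both indices are allowed. On a loose rail we call it admissible if $\lambda\le\lambda'$, that is, if $x\le x'$.

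\paragraph{Markers.} For each chord $f$ we add a single point, its \emph{marker}, at one of the two positions $o_f\pm(0,\eta)$. For a choice $\sigma$ of positions, let $P^\sigma$ consist of all caps and markers. Let $\sgn(\sigma)=(-1)^j$, where $j$ is the number of markers outside their link faces. For small $\eta_0$, the set $P^\sigma$ is a blow-up of the sites and markers.

A triangulation of $P^\sigma$ is \emph{good} if, for every rail, it contains a triangle formed by an admissible segment and a point of the cap of the foot. Let $\good(P^\sigma)$ be the number of good triangulations.

\paragraph{Rail probes.} Each of the $h=2K\tau$ rails $e$ gets one probe, in one of four versions.

The probe point $c_e$ lies on the vertical line through $o_e$. Its \emph{upper} position has height $\eta\gamma_e/4$ above $o_e$. Its \emph{lower} position has height $-\eta\gamma_e/4$ if $e$ is strict, and $-\eta\gamma_eq$ if $e$ is loose. On a loose rail we always have $\lambda-\lambda'\ge-q+\frac12$. So, by~\eqref{eq:height}, a segment between the two caps of $e$ passes between the two positions exactly when it is admissible. No other line through two points of $P^\sigma$ or other probe points comes near $o_e$. Both positions are inside the hull, even in row $1$, because the segment from the last point of the left cap to the first point of the right cap passes above them.

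The probe line has the direction from $o_e$ to the foot, turned by a small angle one way or the other. The \emph{upper} line passes above the cap of the foot, and the \emph{lower} line passes below it. The angle depends only on the layout and is fixed before $\eta_0$. It is so small that no other cap, marker or probe point lies between the two lines.

A version gets a factor $-1$ for using the upper position and a factor $-1$ for using the lower line. For a choice $\mu$ of versions for all rails, let $\sgn(\mu)$ be the product of these factors. Let $P^{\sigma,\mu}$ be the set obtained from $P^\sigma$ by realizing these probes in a fixed order. These are the sets given to the oracle. Being blow-ups, they are in general position.

\subsection{Formal proofs}

\begin{lemma}\label{lem:layers}
Each set $P^{\sigma,\mu}$ has at most $K+2$ onion layers.
\end{lemma}

\begin{proof}
Give \emph{rank} $r$ to $v_{i,r}$. Give rank $r+2$ to $w_{i,r}$ and to the centers of its two rails. Give rank $K+2$ to the centers of the chords. Each point of $P^{\sigma,\mu}$ inherits the rank of its site or center. It suffices to show that every point is extreme among the points of equal or larger rank. By induction, all points of rank at most $i$ are then deleted within $i$ rounds.

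For each site or center, we give a line through it that has all other sites and centers of equal or larger rank strictly below.
\begin{itemize}
\item For a site $v$ take $\ell_v$. Only sites of the same column and of smaller rank are above it.
\item For the center of a chord with left end $g_i$ take the parallel to $\ell_{g_i}$. All other sites and centers of rank $K+2$ are near other columns or near midpoints of rails. They are below this line by a fixed margin.
\item For the center of a rail in row $r$ take the line to its foot. In the step column of the rail, this line is above all rows from $r$ on. In the state column it is above all rows from $r+2$ on. Between the two columns it is above the rail centers of later rows. As $\delta\to0$ it tends to the secant of the parabola through the two columns, so all remaining sites and rail centers are below it. Finally, every $g_j$ is weakly below it and at most one is on it, so the chord centers are below it too.
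\end{itemize}
The tangent lines of each register cap or probe cap are as close as we wish to the line given for its site or center. Each tangent has the rest of its own cap below it. So every point is extreme as claimed.
\end{proof}

\begin{lemma}\label{lem:good}
$\sum_\mu\sgn(\mu)\tr(P^{\sigma,\mu})\equiv2^h\good(P^\sigma)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:probe} and fix a triangulation $T$ of $P^\sigma$. The triangles $\Delta_e(T)$ depend on the positions of the probes but not on their lines. By~\eqref{eq:chi}, the signed sum over the lines turns $\prod_e\chi_e(T)$ into $\prod_e\nu_e$, where $\nu_e$ is the number of corners of $\Delta_e(T)$ in the cap of the foot of $e$. It remains to show that the signed sum of $\prod_e\nu_e$ over the positions is $1$ if $T$ is good, and $0$ otherwise.

Suppose that $T$ has no admissible segment for some rail $e$. Switching the position of $c_e$ then changes no insertion combinatorially, so the terms cancel in pairs.

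Now suppose that $T$ has an admissible segment for every rail. Then $c_e$ lies in a triangle of $T$ with a side joining the two caps of $e$. If this triangle contains a second probe point, it also has a side over a second rail. Its corners then all lie in the row of $e$, and $\nu_e=0$ whether or not the triangle has been subdivided. Hence $\nu_e$ can always be read off from the triangle of $T$ that contains $c_e$, and the signed sum factors over the rails.

The factor of $e$ is $\nu_e$ at the lower position minus $\nu_e$ at the upper position. At most one triangle of $T$ contracts to the rail triangle of $e$. We have $\nu_e=1$ if this triangle exists and its side over $e$ passes above $c_e$, and $\nu_e=0$ otherwise. So the factor is $1$ if the triangle exists and that side is admissible, and $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:runs}
Let $R$ be the number of runs of the program. Then
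\[
\sum_\sigma\sgn(\sigma)\good(P^\sigma)\equiv cR,
\]
where the integer $c$ is computable from the layout and is not divisible by $p$.
\end{lemma}

\begin{proof}
\emph{Pointers.} The contraction of a good triangulation contains all rail triangles. It also contains all edges $w_{i,r}w_{i,r+1}$, since a non-convex quadrilateral has only one triangulation. So it is fixed outside the central polygon.

The fat triangle of a rail $e$ has corners of indices $x_e\le x'_e$ in the left and right caps of $e$. We call these indices \emph{pointers} and put $d_e=x'_e-x_e\ge0$. If a site $v$ lies between two rails, its cap carries two pointers. Let $u_v$ be the right one minus the left one. By Lemma~\ref{lem:blow}, $u_v\ge0$. In row $r$ the pointers go from $0$ to $b^\tau_r$, so
\begin{equation}\label{eq:total}
\sum_ed_e+\sum_vu_v=\sum_{i,r}\alpha^i_r .
\end{equation}

\emph{Outside the central polygon.} From left to right, the edges that leave a site below its line are
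\[
\begin{array}{ll}
\text{diagonal, rail, vertical edge, rail, diagonal} & \text{at $v_{i,r}$, for $0<i<\tau$ and $r\le K$,}\\
\text{rail, diagonal, vertical edge, diagonal, rail} & \text{at $w_{i,r}$, for $r<K$,}
\end{array}
\]
except that a state site in row $1$ has no diagonals. Above its line, each of these sites has only a vertical edge, or no edge in row $1$. The same holds above $w_{i,K}$.

Let $s_e$ be the number of edges that the state cap of $e$ gives to the diagonal just above $e$, with $s_e=0$ in row $1$. Then $0\le s_e\le M$. Fix the pointers and the numbers $s_e$. By Lemma~\ref{lem:blow}, the sleeves contribute the following factors.
\begin{enumerate}
\item[(i)] A rail $e$ contributes $C_{q-1+d_e-s_e}$, by the choice of the intervals $I(w_{i,r})$.
\item[(ii)] The vertical edge below $v=v_{i,r}$, for $0<i<\tau$, contributes the coefficient of $z^{u_v}$ in a power of $C(z)$. This is $1$ if $u_v=0$.
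\item[(iii)] Let $w=w_{i,r}$ with $r<K$, let $w'=w_{i,r+1}$, and let $e,e'$ be the left and right rails of $w'$. The two diagonals and the vertical edge below $w$ together contribute
\[
\sum_{j_1+j_2+j_3=u_w}C_{j_1+s_e}\cdot[z^{j_2}]\,C(z)^{|A_{w'}|}\cdot C_{j_3+s_{e'}} .
\]
\end{enumerate}

\emph{Inside the central polygon.} The fat rail triangles of row $K$ and the edge $g_0g_\tau$ enclose a polygon $\Pi$. Its vertices are the $g_i$ and, for each $w=w_{i,K}$, the $u_w+1$ points of $A_w$ from one pointer to the other. It is convex by (B1) and (B2), it contains the markers, and it is triangulated independently of the rest.

If a triangulation of $\Pi$ omits a chord $f$, the marker of $f$ can be moved across $f$ without any triangle degenerating. Doing this for the first omitted chord is a sign-reversing involution. So we may count only the triangulations that contain all chords. For fixed $\sigma$, their number is a product over the faces into which the chords cut $\Pi$.

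Consider a link face with step sites $w,w'$. It has $j+2$ vertices, where $j=u_w+u_{w'}+4$, and it contains $o\in\{0,1,2\}$ markers. Each of these markers must form a triangle with its chord, because any other triangle on that side of the chord would contain it. Delete these triangles and move the $o$ markers across their chords. This is a bijection onto the triangulations of a convex $(j+2+o)$-gon that avoid $o$ given ear diagonals. By inclusion--exclusion:
\begin{enumerate}
\item[(iv)] A link face contributes $C_j$, or $C_{j+1}-C_j$, or $C_{j+2}-2C_{j+1}+C_j$, for $o=0,1,2$ respectively.
\end{enumerate}

\emph{Inequalities.} We have written the sum in the lemma as a sum of products of integers, indexed by the pointers, the $s_e$ and $\sigma$. Consider a term that is not divisible by $p$.

In (i) the index is at least $q-1-M>q/2$. By Lemma~\ref{lem:cat}(a) it is at least $q-1$, so $s_e\le d_e$. In particular $s_e=0$ on all strict rails.

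Let step $i$ be move$(r)$, and use the notation of (iii). Both rails of $w$ are strict, so $|u_w-\alpha^i_r|\le2m$, and hence $Q/2<u_w<Q$. The rail $e$ is strict, so $s_e=0$. Since $1<i<\tau$, the number $|A_{w'}|+1=2q-M$ is a multiple of $Q$. By Lemma~\ref{lem:cat}(b), the factor (iii) is
\[
\sum_{j=0}^{u_w}[z^j]\,C(z)^{2q-M}\cdot C_{u_w-j+s_{e'}}\equiv C_{u_w+s_{e'}} .
\]
Lemma~\ref{lem:cat}(a), applied with $Q$, now gives
\begin{equation}\label{eq:move}
u_w+d_{e'}\ \ge\ u_w+s_{e'}\ \ge\ Q-1=\alpha^i_r+\alpha^i_{r+1}.
\end{equation}

Let a push at step $i$ be matched with a pop at step $i'$, and use the notation of (iv). The rails of $w$ and $w'$ are strict, so $j\ge Q-3-4m>Q/2$. By Lemma~\ref{lem:cat}(a) we must have $j+o\ge Q-1$. Therefore
\begin{equation}\label{eq:stack}
u_w+u_{w'}\ \ge\ Q-5-o\ \ge\ Q-7=\alpha^i_K+\alpha^{i'}_K .
\end{equation}

\emph{Equality.} The left-hand sides of all the inequalities~\eqref{eq:move} and~\eqref{eq:stack} use disjoint sets of the non-negative summands on the left of~\eqref{eq:total}. Their right-hand sides add up to the right-hand side of~\eqref{eq:total}. Hence equality holds throughout, and all other $u_v$ and $d_e$ are $0$. In particular, $s_e=d_e$ for every rail, and every marker lies in its link face.

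It follows that each state site $v_{i,r}$ with $r\le K$ has a single pointer, which we write as $b^i_r+x^i_r$. At least one rail at this site is strict, so $x^i_r\in S^i_r$. The equalities say precisely that $(x^i_r)$ is a run.

Conversely, a run determines exactly one such term. Its pointers $b^i_r+x^i_r$ are non-decreasing and lie in $[0,M]$. On a loose rail the choice $s_e=d_e$ is possible because $d_e\le x'_e$.

In the term of a run we have $\sgn(\sigma)=1$. Every factor (i), every factor (iii) of a move and every factor (iv) is congruent to $-1$. All other factors (ii) and (iii) equal $1$. The remaining faces of $\Pi$ are convex polygons without markers, whose sizes depend only on the layout and are at most $2\tau+1$. Their Catalan numbers are not divisible by $p$, because $C_j$ divides $(2j)!$ and $p>4\tau+2$. So all runs contribute the same $c$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
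Build the program of Lemma~\ref{lem:prog}. Its layout, and in particular $\tau$ and $h$, depend only on $k,t,\kappa$. For a prime $p>4\tau+2$, Lemmas~\ref{lem:good} and~\ref{lem:runs} give
\[
\sum_{\sigma,\mu}\sgn(\sigma)\sgn(\mu)\tr(P^{\sigma,\mu})\equiv2^hc\,R\pmod p .
\]
So at most $2^\tau4^h$ oracle calls determine $R$ modulo $p$. We have $R\le N^\kappa$. By Chebyshev's estimates, the primes greater than $4\tau+2$ and at most some $O(\tau+\kappa\log N)$ have product greater than $N^\kappa$. The Chinese remainder theorem yields $R$, and the number of cliques is $R/\kappa!$.

By Lemma~\ref{lem:layers}, each set has at most $K+2=k+5$ layers. It has $O((p+1)^hq)$ points, where $q=O(p^2m)$. This is $O(N^{t+2}(\log N)^{h+2})$.

The points of $P^\sigma$ and the probes have rational coordinates of $O(\log N)$ bits. Suppose that the data before the $i$-th realization have $L\ge\log q_i$ bits. Every non-zero orientation determinant, and every non-zero distance from a point to a probe line, is then at least $2^{-O(L)}$. So we may take
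\[
B_i=\bigl\{c_i+\zeta j\,\xi-(0,\zeta^2j^2):0\le j<q_i\bigr\},
\]
where $\xi$ points to the right along $\ell_i$ and $\zeta=2^{-\Theta(L)}$ is small enough. Each realization multiplies the bit length by a constant, so the final length is $O(2^{O(h)}\log N)$. Every point is given by an explicit formula, and all constants are computable from $k$ and $t$. The stated bounds follow.
\end{proof}

\section{Conclusions}\label{sec:concl}

The triangulations of a set with $k$ onion layers can be counted in time $n^{\omega k+O(1)}$ for fixed $k$. The problem is not fixed-parameter tractable unless $FPT=\#W[1]$, which answers the question of~\cite{ABCR} for triangulations.

We have not determined the best possible coefficient of $k$. Let $c_\triangle$ be the infimum of all $c$ for which time $f(k)\,n^{ck+O(1)}$ is possible. Let $c_{\mathrm{cl}}$ be the infimum of all $c$ for which $\kappa$-cliques can be counted in time $O(N^{c\kappa/3})$ for all large $\kappa$. What we have proved, with no hypothesis, is
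\[
c_{\mathrm{cl}}\le c_\triangle\le\omega .
\]
Three questions remain. (1) Is $c_\triangle=\omega$? (2) Is the unrestricted problem $W[2]$-hard, as the restricted one is? Our reduction is exponential in the length of the program and does not give this. (3) Do the same bounds hold for crossing-free matchings and spanning cycles?

\end{document}
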